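# Certifying the dimensionality of spatial entanglement between non-degenerate photon pairs with a camera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the Schmidt number $d$ of photon pairs from the two correlation peaks that a camera records in an Einstein–Podolsky–Rosen test. For peak widths $\Delta_r$ and $\Delta_p$ in two transverse dimensions, the smallest compatible Schmidt number is asymptotically $1.684\,(\hbar/\Delta_r\Delta_p)^2$. This constant is optimal and is 3.6 times the best one obtainable from the entanglement of formation. We also give closed-form bounds at finite violation. One of them needs no Gaussian fit, no finite variance and no knowledge of each photon's wavelength. Read as standard deviations, the best widths published for 730 nm and 910 nm pairs imply $d\ge83$, where the entanglement of formation gives 52.

## 1. Introduction

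Photon pairs from spontaneous parametric down-conversion (SPDC) can be entangled over many transverse modes, and cameras measure their correlations in parallel [1]. Brambila *et al.* [2] recently extended such measurements to photons of different wavelengths. After correcting the momentum projection for the wavelength ratio, they violated an Einstein–Podolsky–Rosen (EPR) criterion [3]. Their test establishes that entanglement is present. Imaging and communication also depend on how many modes are entangled, which is measured by the Schmidt number [4].

Several methods bound this number. Discrete witnesses use correlation matrices between selected pixels, treated as mutually unbiased bases [5,6]. From the correlation peaks alone, one usually bounds the entanglement of formation and exponentiates it [7,8]. The optimal covariance bound on that quantity is now known for any number of modes [9,10]. Direct Schmidt-number witnesses based on second moments [11] or teleportation fidelity [12] treat one mode per party, that is, one transverse axis. Recent fidelity bounds need a full covariance matrix close to that of a pure Gaussian state [13]. Phase-space witnesses [14] use joint statistics of position and momentum that the two peaks do not determine.

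However, to our knowledge, the Schmidt number implied by a strong EPR violation in two transverse dimensions has not been determined. Moreover, the position variance of the ideal SPDC state diverges, so fitted widths can be misleading [15]. In this work, we find the exact strong-violation law and give explicit bounds at finite violation. We then show how to evaluate them without fitting or spectral resolution, and apply them to the data of Ref. [2].

## 2. Entanglement certification

Consider the transverse state of the pair, with frequency and polarization traced out. Its Schmidt number $d$ is the smallest integer such that it is a mixture, possibly continuous, of pure states of Schmidt rank at most $d$. The observables $\vec r_-=\vec r_s-\vec r_i$ and $\vec p_+=\vec p_s+\vec p_i$ commute. We centre them by local displacements, which leave $d$ unchanged, and define

$$
\Delta_r^2=\tfrac12\langle|\vec r_-|^2\rangle,\qquad \Delta_p^2=\tfrac12\langle|\vec p_+|^2\rangle,\qquad \Delta=\Delta_r\Delta_p/\hbar .
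$$

The test of Ref. [2] is $\Delta<1/2$. We also use a bounded measure of correlation strength, with freely chosen window widths $a$ and $b$:

$$
F=\langle e^{-T}\rangle,\qquad T=\frac{|\vec r_-|^2}{2a^2}+\frac{|\vec p_+|^2}{2b^2}. \tag{1}
$$

For $ab=\hbar$, this is the fidelity of coherent-state teleportation, which Ref. [12] bounded numerically for one axis.

Let $j_1\approx3.8317$ and $j_2\approx5.1356$ be the first positive zeros of the Bessel functions $J_1$ and $J_2$. With $\eta=1/F-1$ and $c=2-\pi/2$, define

$$
\Phi(F)=\begin{cases}\dfrac{j_2^4}{216}\,F, & F<7/8,\\[2mm]
\dfrac1{32}\Big[\big(j_1^2(1-\eta/4)\big)^{1/3}-\big(c^2\eta\big)^{1/3}\Big]^6, & F\ge7/8.\end{cases} \tag{2}
$$

This function is increasing. It steps from 2.82 to 2.85 at $F=7/8$ and tends to $j_1^4/32$ as $F\to1$.

Our first result is that every state satisfies

$$
d\ \ge\ \Big(\frac{\hbar}{ab}\Big)^2\,\frac{\Phi(F)}{(\ln F)^2}\qquad\text{for all } ab\le\hbar. \tag{3}
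$$

Our second result is that every state with $\Delta\le1$ satisfies

$$
d\ \ge\ \frac{49\,\Phi(e^{-2\Delta})}{4\Delta^2\,(5+2e^{-2\Delta})^2}. \tag{4}
$$

Our third result is that Eq. (4) is asymptotically optimal. If $d_{\min}(\Delta)$ is the smallest Schmidt number among states with EPR product at most $\hbar\Delta$, then

$$
\lim_{\Delta\to0}\Delta^2\,d_{\min}(\Delta)=\frac{j_1^4}{128}\approx1.684. \tag{5}
$$

For comparison, two two-mode squeezed vacua, one per axis, reach the product $\Delta$ with entanglement entropy $2g$. Here $g=(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n$ and $\bar n=(1-\Delta)^2/4\Delta$. No argument that passes from the two widths through the entanglement of formation can therefore give more than

$$
d_{\rm ent}=e^{2g}\le e^2\big(\bar n+\tfrac12\big)^2=\frac{e^2}{16}\,\frac{(1+\Delta^2)^2}{\Delta^2}. \tag{6}
$$

For all $\Delta\le0.3$, Eq. (6) is below $0.55/\Delta^2$ and Eq. (4) is above $0.58/\Delta^2$. Their ratio tends to $j_1^4/8e^2\approx3.65$ as $\Delta\to0$.

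## 3. Theoretical methods

The idea is to map a state of Schmidt rank $d$ to a function on four-dimensional phase space that nearly fits into $d$ Planck cells. Such a function must have a large gradient, and that gradient is controlled by the EPR product. Gaussian smoothing is a standard way to carry classical inequalities over to operators; see Ref. [16] for related Sobolev inequalities. Here we track the rank and keep the sharp constants.

**Reduction to positive kernels.** Both $F$ and $\langle T\rangle$ are linear in the state. Some pure component of rank at most $d$ therefore has an $F$ at least as large, and some component has a $\langle T\rangle$ at least as small. All our bounds are monotone in these quantities, so pure states suffice.

Regard the wavefunction $\psi(\vec r_s,\vec r_i)$ as the kernel of an operator $X=\sum_mc_m|u_m\rangle\langle v_m|$ of rank at most $d$, with $c_m\ge0$ and $\sum_m c_m^2=1$. We can take $X\ge0$, by an argument adapted from Ref. [9]. For each $t>0$, Fourier transformation writes $\langle e^{-tT}\rangle$ as a Gaussian average, over phase-space displacements $D$, of

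$$
\mathrm{Tr}(X^\dagger DXD^\dagger)=\sum_{m,l}c_mc_l\,\langle u_m|D|u_l\rangle\,\langle v_m|D|v_l\rangle^* .
$$

Since $2|xy|\le|x|^2+|y|^2$, this is bounded in modulus by the mean of the same expressions for $\sum_m c_m|u_m\rangle\langle u_m|$ and $\sum_m c_m|v_m\rangle\langle v_m|$. Taking $t=1$, one of these two positive operators has an $F$ at least as large. Letting $t\to0$ in $\langle1-e^{-tT}\rangle/t$, one of them has a $\langle T\rangle$ at least as small.

**Phase-space picture.** Let $\sigma_z$ be the Gaussian one-photon state centred at $z=(\vec r,\vec p)$, with variances $\hbar^2/2b^2$ in position and $\hbar^2/2a^2$ in momentum on each axis. This state exists exactly when $ab\le\hbar$. It obeys $\int\sigma_z\,d\Omega=\mathbb 1$, where $d\Omega=d^2r\,d^2p/(2\pi\hbar)^2$.

With $P$ the projector onto the range of $X$, set

$$
h(z)=\mathrm{Tr}(X\sigma_z)\ge0,\qquad n(z)=\mathrm{Tr}(P\sigma_z)\le1 .
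$$

The function $n$ is real-analytic, hence positive almost everywhere. Since $X=PX$, the Cauchy–Schwarz inequality gives $h^2\le n\,\mathrm{Tr}(X^2\sigma_z)$. Therefore

$$
\int n\,d\Omega\le d,\qquad\int\frac{h^2}{n}\,d\Omega\le1. \tag{7}
$$

The function $h$ is the Weyl symbol of $X$ convolved with the Wigner function of $\sigma_0$. If $\mathcal A(\vec u,\vec v)$ is the amplitude of $\psi$ for $\vec r_-=\vec u$ and $\vec p_+=\vec v$, this reads

$$
h=\frac1{2\pi\hbar}\int\mathcal A(\vec u,\vec v)\,e^{-T/2}\,e^{i(\vec v\cdot\vec r-\vec u\cdot\vec p)/\hbar}\,d^2u\,d^2v .
$$

We use the coordinates $\zeta=\sqrt2\,(b\vec r,a\vec p)/\hbar\in\mathbb R^4$. In them the squared Fourier frequency equals $T$, and $d\Omega=\beta\,d^4\zeta/16\pi^2$ with $\beta=(\hbar/ab)^2$. Parseval's identity gives

$$
\int h^2d\Omega=F,\quad\int|\nabla h|^2d\Omega=\langle Te^{-T}\rangle,\quad\int(\nabla^2h)^2d\Omega=\langle T^2e^{-T}\rangle. \tag{8}
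$$

Define $K=\langle Te^{-T}\rangle/F$. The central step is to show that

$$
d\ge\beta\,\Phi(F)/K^2. \tag{9}
$$

**First branch of $\Phi$.** The sharp Nash inequality of Carlen and Loss [17] states that, for Lebesgue measure on $\mathbb R^4$,

$$
\|h\|_2^6\le\frac{27}{2\pi^2j_2^4}\,\|\nabla h\|_2^4\,\|h\|_1^2 .
$$

In the measure $d\Omega$, this becomes $(\int h\,d\Omega)^2\ge\beta j_2^4F/(216K^2)$. Equation (7) and Cauchy–Schwarz give $(\int h\,d\Omega)^2\le d$, which proves the first branch.

**Second branch of $\Phi$.** A ball of radius $R$ has $\Omega$-measure $\beta R^4/32$. Define $R$ by equating this to $\int n\,d\Omega$. Equations (7) and (8) give

$$
\int h^2\Big(\frac1n-1\Big)d\Omega\le\eta\int h^2\,d\Omega. \tag{10}
$$

For $\eta=0$, the function $h$ would be confined to a set with the volume of that ball, and the Faber–Krahn inequality would give $R^2K\ge j_1^2$. Supplement S1 proves the extension we need: for $0<\eta\le1/7$,

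$$
R^2K\ge\Big[\big(j_1^2(1-\eta/4)\big)^{1/3}-(c^2\eta)^{1/3}\Big]^3. \tag{11}
$$

Since $d\ge\beta R^4/32$, this completes Eq. (9).

**Proof of Eqs. (3) and (4).** Let $\nu$ be the distribution of $T$ reweighted by $e^{-T}/F$. Its mean is $K$, so Jensen's inequality gives $1/F=\langle e^T\rangle_\nu\ge e^K$. Thus $K\le-\ln F$, and Eq. (9) yields Eq. (3).

For Eq. (4), choose $ab=\hbar$ and $a/b=\Delta_r/\Delta_p$. The original state then has $\langle T\rangle=2\Delta$, so the positive kernel has $E=\langle T\rangle\le2\Delta\le2$. Jensen's inequality gives $F\ge e^{-E}$. Supplement S2 uses $h\ge0$ to show that

$$
K\le\tfrac17E\,(5+2e^{-E}). \tag{12}
$$

The right-hand side increases with $E$. Inserting both estimates in Eq. (9) yields Eq. (4).

**Optimality.** Let $\phi_{l,l'}$ be the two-dimensional Hermite–Gauss modes, and consider

$$
\psi_N\propto\sum_{m=0}^{N-1}c_m\sum_{l=0}^m\phi_{l,m-l}(\vec r_s)\,\phi_{l,m-l}(\vec r_i).
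$$

Its Schmidt rank is at most $N(N+1)/2$. The operators $\vec r_-$ and $\vec p_+$ act on its kernel as commutators with $\vec r$ and $\vec p$. The oscillator matrix elements then give, with $c_N=0$,

$$
\Delta=\frac{\sum_m(m+1)(m+2)(c_m-c_{m+1})^2}{2\sum_m(m+1)\,c_m^2}. \tag{13}
$$

Take $c_m=f(m/N)$ with $f(y)=J_1(j_1\sqrt y)/\sqrt y$. This smooth function obeys $-(y^2f')'=(j_1^2/4)\,yf$ and $f(1)=0$. The Riemann sums in Eq. (13) converge, and

$$
N\Delta\to\frac{\int_0^1y^2f'^2\,dy}{2\int_0^1yf^2\,dy}=\frac{j_1^2}{8}.
$$

Hence $\limsup\Delta^2d_{\min}\le j_1^4/128$. Equation (4) gives the matching lower limit, which proves Eq. (5).

The simpler choice $c_m=N-m$ gives $\Delta=2/(N+1)$ exactly. It also shows that Schmidt numbers certified separately along $x$ and $y$ must not be multiplied. For $N=2$, each axis has $\Delta=2/3<1$ and is entangled [18], yet $d=3<2\times2$.

## 4. Estimation of correlation strength

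A lens of focal length $f$ sends a photon of momentum $\vec p$ and wavelength $\lambda$ to the camera position $\vec q=f\lambda\vec p/2\pi\hbar$. The projection of Ref. [2] inverts this relation at the two central wavelengths. Because $F$ is the mean of a bounded, positive weight, the unknown wavelengths and the pixel size can instead be treated by a worst-case estimate.

Let $\Gamma^r_k$ and $\Gamma^p_k$ be the coincidence probabilities of pixel pair $k$ in the imaging and Fourier configurations. Let $u_k$ be the largest value of $|\vec r_s-\vec r_i|$ compatible with the two pixels, and let

$$
v_k=\frac{2\pi\hbar}{f}\,\max\Big|\frac{\vec q_s}{\lambda_s}+\frac{\vec q_i}{\lambda_i}\Big| ,
$$

where the maximum runs over the two pixels and the filter passbands.

The wavelengths commute with the transverse momenta. Every coincidence in pair $k$ therefore has $|\vec p_+|\le v_k$, whatever the correlations between spectrum and momentum. Applying $xy\ge x+y-1$, valid on $[0,1]^2$, to the two commuting factors of $e^{-T}$ gives

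$$
F\ \ge\ \sum_k\Gamma^r_k\,e^{-u_k^2/2a^2}+\sum_k\Gamma^p_k\,e^{-v_k^2/2b^2}-1. \tag{14}
$$

Whenever the right-hand side is positive, it can replace $F$ in Eq. (3). This requires calibrated paraxial optics and fair sampling of the same state in both configurations. It requires no model of the peaks or of the spectrum.

The bound also tolerates heavy tails. Moving a fraction $\epsilon$ of the coincidences in each configuration to arbitrary pixels changes Eq. (14) by at most $2\epsilon$.

In the ideal SPDC model of Ref. [15], $\Delta_r$ is infinite and variance criteria certify nothing. There the distribution of $\vec r_-$ does not depend on the pump waist $w_p$, and $\vec p_+$ has width $\hbar/w_p$. Choosing $a\propto\sqrt{w_p}$ and $b=\hbar/a$ gives $F\to1$ as $w_p$ grows, so Eq. (3) certifies an unbounded dimension.

## 5. Dimensionality certification

Table 1 evaluates Eq. (4) for the eight configurations of Ref. [2]. The raw coincidences are not public. These values are therefore conditional on the published fitted widths being the standard deviations along both axes.

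**Table 1.** Lower bounds on $d$ from the central values of Ref. [2], to be rounded up. The last column is the rank of a state $\psi_N$ with $c_m=N-m$ and a smaller EPR product, which no bound based on the two widths can exceed.

| Crystal (mm) | Waist (µm) | $\Delta_r$ (µm) | $\Delta_p$ ($\hbar$/mm) | $\Delta$ | $d_{\rm ent}$ | **Eq. (4)** | Ceiling |
|---|---|---|---|---|---|---|---|
| 10 | 60 | 13.9 | 23.8 | 0.331 | 4.5 | **5.1** | 21 |
| 10 | 80 | 13.9 | 19.6 | 0.272 | 6.5 | **8.1** | 28 |
| 10 | 140 | 13.9 | 11.3 | 0.157 | 19.0 | **28.0** | 78 |
| 10 | 160 | 14.3 | 11.3 | 0.162 | 18.0 | **26.3** | 78 |
| 5 | 60 | 7.5 | 24.6 | 0.185 | 13.9 | **19.7** | 55 |
| 5 | 80 | 8.0 | 21.3 | 0.170 | 16.2 | **23.4** | 66 |
| 5 | 140 | 9.6 | 11.7 | 0.112 | 36.9 | **57.4** | 153 |
| 5 | 160 | 9.1 | 10.4 | 0.095 | 51.9 | **82.3** | 231 |

Equation (4) exceeds the best entropic bound in every configuration. The last row gives $d\ge83$ instead of 52. Moving both widths to the top of their error bars gives 66 instead of 42. A criterion using the widths along only one axis cannot exceed 16 for this row, since the one-axis analogue of $\psi_N$ has rank $N$ and $\Delta=3/(2N+1)$.

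The fit-free criterion performs comparably. For Gaussian peaks, ideal resolution and the windows used for Eq. (4), each sum in Eq. (14) equals $1/(1+\Delta)$. Equation (3) then gives $d\ge74$ for the last row. It still gives $d\ge58$ if 1% of the coincidences in each configuration are moved arbitrarily far from the peak.

The gain grows with the violation. At $\Delta=0.01$, Eq. (4) gives $1.1\times10^4$, whereas $d_{\rm ent}\approx4.6\times10^3$.

If the joint distribution of $\vec r_-$ and $\vec p_+$ is known to be a product of Gaussians, the witness of Ref. [14] gives $1/\Delta^2$. That is 112 for the last row, but it uses information absent from the two peaks. Without that information, Eq. (4) already exceeds $1/\Delta^2$ at $\Delta=0.01$, and it approaches $1.684/\Delta^2$.

## 6. Conclusions

We have turned the camera-based EPR test for non-degenerate photon pairs into a certificate of entanglement dimensionality. For strong violations, the minimal Schmidt number is asymptotically $(j_1^4/128)(\hbar/\Delta_r\Delta_p)^2$, so no criterion based on the two widths can have a better constant. At finite violation, our closed-form bound exceeds every entanglement-of-formation bound from those widths when $\Delta_r\Delta_p\le0.3\hbar$. A bounded variant remains valid with heavy tails, finite pixels and unresolved spectra. The exact minimum at finite violation remains open, and Table 1 brackets it for the measured products.

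**Data availability.** No data were generated. All numbers follow from the formulas above and Table 1 of Ref. [2].

## Supplement

### S1. Proof of Eq. (11)

**Rearrangement.** Replace $h$ and $n$ by their symmetric decreasing rearrangements. This preserves $\int h^2$ and $\int n$, and does not increase $\int|\nabla h|^2$ [19]. It does not increase the left-hand side of Eq. (10) either. To see this, write

$$
1/n-1=\int_0^1\mathbf 1_{\{n\le u\}}\,\frac{du}{u^2}
$$

and apply the Hardy–Littlewood inequality [19] for each $u$. We may therefore take both functions radial in $r=|\zeta|$. Define

$$
\varrho(r)^4=4\int_0^rn(r')\,r'^3\,dr',\qquad\text{so that}\quad0<\varrho\le\min(r,R).
$$

**A Bessel function.** Fix $k>0$, and let $s_1=j_1/k<s_2<\dots$ be the positive zeros of $J_1(ks)$. On $[0,s_1)$, set

$$
w(s)=k\,\frac{J_2(ks)}{J_1(ks)}=\sum_m\frac{2s}{s_m^2-s^2}.
$$

This expansion, the sum rule $\sum_ms_m^{-2}=k^2/8$ and the equation

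$$
w'+3w/s-w^2=k^2 \tag{S1}
$$

are standard [20]. We need three estimates:

$$
\frac ws\le w',\qquad\frac{3w}s\le w'+\frac{k^2}2,\qquad w'\le\frac1{(s_1-s)^2}+\frac{k^2}4. \tag{S2}
$$

The first holds term by term. The second follows from

$$
\frac{3w}s-w'=\sum_m\frac{4s_m^2-8s^2}{(s_m^2-s^2)^2}\le\sum_m\frac4{s_m^2}.
$$

For the third, $w'=\sum_m[(s_m-s)^{-2}+(s_m+s)^{-2}]$ shows that $w'-(s_1-s)^{-2}$ is convex on $[0,s_1]$. At $s=0$ it equals $k^2/4-s_1^{-2}$. At $s=s_1$, a Laurent expansion of Eq. (S1) gives $k^2/3-7/(4s_1^2)$, which is below $k^2/4$ because $j_1^2<21$.

**A stretched radius.** Fix $\kappa\ge k^2$ and put $\kappa'=\kappa-k^2/4$. For $Y\ge0$, define

$$
\gamma(Y)=\min_{0<n\le1}\big[nY+\kappa(1/n-1)\big]=\begin{cases}Y,&Y\le\kappa,\\2\sqrt{\kappa Y}-\kappa,&Y>\kappa.\end{cases}
$$

Let $\alpha(s)$ solve $\gamma(\alpha)=w'$. Thus $\alpha=w'$ if $w'\le\kappa$, and $\alpha=(w'+\kappa)^2/4\kappa$ otherwise.

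Set $\tau(s)=\int_0^s(w'/\alpha)\,ds'$, so that $\tau(s)\le s$. With $y=s_1-s$, the third estimate in Eq. (S2) gives

$$
s_1-\tau(s_1)=\int_{w'>\kappa}\Big(\frac{w'-\kappa}{w'+\kappa}\Big)^2ds\le\int_0^{1/\sqrt{\kappa'}}\Big(\frac{1-\kappa'y^2}{1+\kappa'y^2}\Big)^2dy=\frac c{\sqrt{\kappa'}}. \tag{S3}
$$

We also have

$$
\gamma(4\alpha)\ge w'+3w/s. \tag{S4}
$$

To check this, consider three ranges.

- If $w'\le\kappa/4$, then $\gamma(4\alpha)=4w'$, and the first estimate in Eq. (S2) applies.
- If $\kappa/4\le w'\le\kappa$, then $\gamma(4\alpha)=4\sqrt{\kappa w'}-\kappa\ge2w'+\kappa/2$, by concavity and the two endpoint values.
- If $w'>\kappa$, then $\gamma(4\alpha)=2w'+\kappa$.

In the last two ranges, the second estimate in Eq. (S2) and $\kappa\ge k^2$ complete the check.

**A trial vector field.** Suppose that $R<\tau(s_1)$. Define $s(r)$ by $\tau(s(r))=\varrho(r)$, and put $W(r)=w(s(r))$. This function is bounded, and it is locally Lipschitz for $r>0$. With $x=\varrho/r\le1$ and $\varrho\le s$,

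$$
\frac{dW}{dr}+\frac{3W}r=\frac{n\alpha}{x^3}+\frac{3xw}\varrho\ \ge\ \frac{n\alpha}{x^3}+\frac{3xw}s\ \ge\ \min\Big(n\alpha+\frac{3w}s,\ 4n\alpha\Big).
$$

The last step uses $x^{-3}+3x\ge4$ and $x^{-3}\ge1$, separately for $n\alpha\ge w/s$ and $n\alpha<w/s$.

Now add $\kappa(1/n-1)$. The definition of $\gamma$ and Eqs. (S4) and (S1) give

$$
\frac{dW}{dr}+\frac{3W}r-W^2+\kappa\Big(\frac1n-1\Big)\ge k^2. \tag{S5}
$$

Expanding $\int(\partial_rh+Wh)^2\ge0$ and integrating by parts yields

$$
\int|\nabla h|^2\ge\int\Big(\frac{dW}{dr}+\frac{3W}r-W^2\Big)h^2 .
$$

The boundary term vanishes along a sequence of radii, because $W$ is bounded and $h\in L^2$. Together with Eqs. (S5) and (10), this gives $K+\kappa\eta\ge k^2$.

Taking the contrapositive and using Eq. (S3), we obtain, for $\kappa'\ge3k^2/4$,

$$
K+\kappa'\eta<k^2(1-\eta/4)\quad\Longrightarrow\quad R\ge\frac{j_1}k-\frac c{\sqrt{\kappa'}}. \tag{S6}
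$$

**Choice of parameters.** Let $A^3=j_1^2(1-\eta/4)$ and $B^3=c^2\eta$, so that $A>B$. Choose

$$
\kappa'\eta=\frac{KB}{A-B},\qquad k_0^2(1-\eta/4)=\frac{KA}{A-B}.
$$

For $\eta\le1/7$,

$$
\frac{\kappa'}{k_0^2}=\Big[\frac c{j_1}\Big(\frac1\eta-\frac14\Big)\Big]^{2/3}>0.8 .
$$

Equation (S6) therefore applies to every $k$ slightly above $k_0$. Letting $k\to k_0$ gives $R\ge(A-B)^{3/2}/\sqrt K$, which is Eq. (11).

### S2. Proof of Eq. (12)

We first show that $\langle T^2\rangle_\nu\ge\frac75K^2$, using systematic integration by parts in the manner of Ref. [21]. All derivatives of $h$ are bounded and square-integrable.

Let $H$ be the Hessian of $h$ and $\ell=\mathrm{tr}\,H$. For $\epsilon>0$, put $V=\nabla h\,\nabla h^{\mathsf T}/(h+\epsilon)$ and $\varphi=\mathrm{tr}\,V$, so that $\mathrm{tr}\,V^2=\varphi^2$. Parseval's identity and $\int\nabla\cdot(\varphi\nabla h)=0$ give

$$
\int\mathrm{tr}\,H^2=\int\ell^2,\qquad2\int\mathrm{tr}(HV)=\int(\varphi^2-\varphi\ell).
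$$

In four dimensions, $\mathrm{tr}(H-\frac79V)^2\ge\frac14(\ell-\frac79\varphi)^2$. Integrating and using the two identities gives

$$
\int\Big(\ell^2+\tfrac{14}9\ell\varphi-\tfrac{35}{81}\varphi^2\Big)\ge0,\qquad\text{that is,}\qquad\int\ell^2\ge\tfrac7{12}\int\big(\ell-\tfrac59\varphi\big)^2 .
$$

As $\epsilon\to0$, we have $\int h(\ell-\frac59\varphi)\to-\frac{14}9\int|\nabla h|^2$. Cauchy–Schwarz and Eq. (8) then give

$$
\langle T^2\rangle_\nu\ge\tfrac{343}{243}K^2>\tfrac75K^2 .
$$

Next, for $E\le2$, the function

$$
G(T)=\frac{(T-E)e^T+E}T=\sum_{m\ge1}\frac{m-E}{m!}\,T^{m-1}
$$

is convex and increasing on $T\ge0$. Since $\langle(T-E)e^T\rangle_\nu=0$, we have $\langle TG(T)\rangle_\nu=E$. Jensen's inequality for the probability measure $T\,d\nu/K$ gives

$$
E/K\ge G\big(\langle T^2\rangle_\nu/K\big)\ge G(y),\qquad y=7K/5 .
$$

This is equivalent to $(y-E)e^y\le2E/5$. Either $y\le E$, or $y-E\le\frac25Ee^{-E}$. In both cases Eq. (12) follows.
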